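\documentclass{lmcs}

\usepackage{hyperref}
\usepackage{amsmath, amssymb}
\usepackage{tikz}

\newcommand{\incl}{\subseteq}
\newcommand{\Rpos}{\mathbb{R}_{\geq 0}}
\newcommand{\fract}{\operatorname{fract}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Inact}{\operatorname{IA}}
\newcommand{\mc}{\mathsf{M}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\etmt}{\textsc{1-ATA-Zone-Non-Entailment}}
\newcommand{\col}{\textsc{3-Colourability}}
\let\entails\sqsubseteq
\let\regeq\simeq

\begin{document}

\title[Zone entailment for 1-ATAs: a short hardness proof]
{Zone entailment for alternating timed automata: a short proof of hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  One-clock alternating timed automata (1-ATAs) can be analysed by enumerating
  zones, with an entailment relation deciding which zones may be discarded.
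  Bouyer, Srivathsan and Vishwanath proved that non-entailment is $\NP$-hard.
  Their reduction starts from monotone 3-SAT, and relies on a twelve-variable
  zone that selects clauses and on two dummy clauses.

  We give a short proof of their theorem, by a direct reduction from graph
  3-colourability. The proof yields a stronger statement: the problem is
  $\NP$-hard with a single location, with constants in unary, and with the left
  zone fixed to be $2 < y - x < 4$. We also observe that the problem can be
  solved in polynomial time if the left zone has only one variable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\paragraph*{Zones for alternating timed automata.}
Over finite words, formulas of Metric Temporal Logic translate into
\emph{one-clock alternating timed automata (1-ATAs)}, for which emptiness is
decidable~\cite{OW07,LW08}. Bouyer, Srivathsan and Vishwanath~\cite{BSV25} have
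designed an emptiness algorithm for these automata that works with
\emph{zones}, that is, conjunctions of difference constraints. To terminate,
the algorithm drops a new zone $Z'$ when it has already met a zone $Z$ with
$Z \entails Z'$. This \emph{entailment} says that each configuration of $Z'$
contains one of $Z$, up to region equivalence. The main complexity theorem
of~\cite{BSV25} states that deciding $Z \not\entails Z'$ is $\NP$-hard. We are
concerned here with the proof of that theorem.

\paragraph*{The challenge.}
Zones are convex, so a reduction has to draw its discrete choices from the
requirement that a configuration of $Z'$ \emph{avoids} $Z$. The reduction
in~\cite{BSV25} starts from monotone 3-SAT, and uses $Z$ to recognize a
falsified clause. As there are two kinds of clauses, $Z$ selects one of each
kind, using twelve variables. A dummy clause of each kind is then needed in
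$Z'$, along with a constraint that stops $Z$ from selecting both dummies.
Altogether there are nine families of constraints, whose correctness is
established in five lemmas.

\paragraph*{Contributions.}
We reduce from 3-colourability instead, and allow colours to be real numbers in
$[0,2]$. Only one thing can go wrong with such a colouring: the two ends of an
edge receive colours less than $1$ apart. This is a convex condition on two
numbers, and the zone $2 < y - x < 4$ detects it. We therefore need no encoding
of truth values, no distinction between polarities and no dummies. The whole
proof is in Section~\ref{sec:hardness}. It uses only the definitions and the
$\NP$-hardness of 3-colourability.

The resulting statement is also stronger. In~\cite{BSV25}, the left zone uses
two locations and its constants depend on the formula. Ours has one location
and two variables, and is the same for all inputs. As a complement, we show
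that two variables are necessary for hardness, unless $\mathsf{P} = \NP$.

\paragraph*{Related work.}
The entailment relation comes from work of Abdulla, Ouaknine, Quaas and Worrell
on universality of one-clock timed automata~\cite{AOQW07}. Earlier, Abdulla and
Nyl\'en considered a similar relation on \emph{existential zones} of timed
Petri nets, and decided it by a translation to difference logic~\cite{AN04}.
The only previous proof of the hardness theorem that we know of is the one
in~\cite{BSV25}. We keep three of its ideas: gadgets occupy disjoint windows of
the time line, equality constraints copy information between windows, and the
constant $\mc$ is large enough to cover all windows.

Colouring is a classical source of hardness in temporal reasoning. Dechter,
Meiri and Pearl use it for difference constraints with explicit
disjunctions~\cite{DMP91}. A fixed query that looks for a monochromatic edge is
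a familiar device in the theory of incomplete databases; see~\cite{vdM92,Kou97}
for the complexity of querying such databases in the presence of order and
difference constraints. The passage from real colours to integer colours by
rounding is folklore. Our contribution is to realize these ideas with two
zones, where neither a disjunction nor an edge relation is available.

\paragraph*{Organization.}
Section~\ref{sec:preliminaries} recalls zones and entailment.
Section~\ref{sec:complexity} proves the hardness theorem, and then treats left
zones with one variable.

\section{Zones and the entailment relation}\label{sec:preliminaries}

All definitions in this section follow~\cite{BSV25}. The transitions of the
automaton play no role in entailment, so we only fix a finite set $Q$ of
locations. We write $\lfloor v \rfloor$ and $\fract(v)$ for the integral and
fractional parts of $v \in \Rpos$.

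\paragraph*{Zones and nodes.}
A \emph{state} is a pair $(q,v)$ of a location $q \in Q$ and a value
$v \in \Rpos \cup \{\bot\}$. The value $\bot$ stands for an inactive clock. A
\emph{configuration} is a finite set of states.

Each variable $x$ carries a location $\loc(x)$, and each location has
infinitely many variables. A \emph{zone} $Z$ is a finite conjunction of
constraints $x \sim k$ and $y - x \sim k$, with
${\sim} \in \{<,\le,\ge,>\}$ and $k \in \mathbb{Z}$. An equality abbreviates two
inequalities. The set of variables of $Z$ is $\Var(Z)$, and a \emph{solution}
of $Z$ is a map $\nu : \Var(Z) \to \Rpos$ that satisfies all constraints. A
\emph{node} is a pair $(Z,\Inact)$, where $\Inact$ is a set of inactive
variables, taken from a reserved set $\{x_{q,0} \mid q \in Q\}$. We write
$\gamma \in (Z,\Inact)$ if, for some solution $\nu$ of $Z$,
\[
  \gamma = \{(\loc(x), \nu(x)) \mid x \in \Var(Z)\}
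           \cup \{(q,\bot) \mid x_{q,0} \in \Inact\}.
\]
Different variables may give the same state. In the terminology
of~\cite{BSV25}, the variables are mapped onto $\gamma$ by a surjection.

\begin{defi}[Region equivalence]\label{def:regeq}
  Let $\mc \in \mathbb{N}$. We write $\gamma \regeq_{\mc} \gamma'$ if there is a
  location-preserving bijection $(q,v) \mapsto (q,v')$ from $\gamma$ to
  $\gamma'$ with the following properties:
  \begin{enumerate}
  \item $v = \bot$ iff $v' = \bot$, and $v \in [0,\mc]$ iff $v' \in [0,\mc]$;
  \item for $v \in [0,\mc]$, we have $\lfloor v \rfloor = \lfloor v' \rfloor$,
    and $v$ is an integer iff $v'$ is;
  \item for any two states with values $v_1, v_2 \in [0,\mc]$, we have
    $\fract(v_1) \le \fract(v_2)$ iff $\fract(v'_1) \le \fract(v'_2)$.
  \end{enumerate}
\end{defi}

The reduction uses just two properties of this relation. It is reflexive, and
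by the first two conditions,
\begin{equation}\label{eq:rigid}
  \text{if $\gamma \regeq_{\mc} \gamma'$ and all values of $\gamma'$ are
  integers in $[0,\mc]$, then $\gamma = \gamma'$.}
\end{equation}

\begin{defi}[Entailment relation]\label{def:entailment}
  We write $\gamma \entails_{\mc} \gamma'$ if $\gamma \regeq_{\mc} \gamma''$ for
  some $\gamma'' \incl \gamma'$. We write
  $(Z,\Inact) \entails_{\mc} (Z',\Inact')$ if each $\gamma' \in (Z',\Inact')$
  admits a $\gamma \in (Z,\Inact)$ with $\gamma \entails_{\mc} \gamma'$. A
  configuration $\gamma' \in (Z',\Inact')$ that admits no such $\gamma$ is a
  \emph{witness} of non-entailment.
\end{defi}

An instance of \etmt\ consists of nodes $(Z,\Inact)$ and $(Z',\Inact')$ and a
constant $\mc$. The question is whether
$(Z,\Inact) \not\entails_{\mc} (Z',\Inact')$.

\section{Complexity of the entailment check}\label{sec:complexity}

\subsection{Hardness}\label{sec:hardness}

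A graph $G = (V,E)$ is \emph{3-colourable} if some map $V \to \{0,1,2\}$ gives
different values to the two ends of every edge. The problem \col\ of deciding
this property is $\NP$-complete~\cite{GJS76}.

\begin{thm}\label{thm:main}
  \etmt\ is $\NP$-hard. This holds even if there is a single location, both
  sets of inactive variables are empty, all constants are written in unary, and
  the left zone is $2 < y - x < 4$.
\end{thm}

Fix a graph $G = (V,E)$ with edges $\{s_1,t_1\}, \dots, \{s_m,t_m\}$. All our
variables have the same location, and none is inactive. So we identify a node
with its zone, and a configuration with a finite set of points of $\Rpos$.

\paragraph*{The idea:}
The right zone picks a real colour in $[0,2]$ for each vertex. For each edge,
it places two points whose distance is $3$ plus the difference between the
colours of the two ends. The left zone looks for two points whose distance
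differs from $3$ by less than $1$.

\paragraph*{Zone $Z$:}
This is the zone $2 < y - x < 4$. Its configurations are the sets of two points
whose distance lies in the open interval $(2,4)$.

\paragraph*{Zone $Z'_G$:}
We take a variable $z_u$ for each vertex $u$, and variables $x_i, y_i$ for each
$1 \le i \le m$, with the constraints
\[
  0 \le z_u \le 2, \qquad x_i - z_{s_i} = 9i, \qquad y_i - z_{t_i} = 9i + 3 .
\]
The values of the $z_u$ can be chosen freely in $[0,2]$, and they determine all
other values. Hence the configurations of $Z'_G$ are exactly the sets
$\gamma_c = B_0 \cup B_1 \cup \dots \cup B_m$ for $c : V \to [0,2]$, where the
\emph{blocks} are
\[
  B_0 = c(V) \incl [0,2], \qquad
  B_i = \{\, 9i + c(s_i),\ 9i + 3 + c(t_i) \,\} \incl [9i,\, 9i+5]
  \quad (1 \le i \le m).
\]
We set $\mc = 9m + 5$, so that all these points lie in $[0,\mc]$.

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[x=0.38cm]
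    \foreach \lo/\hi/\i in {0/2/0, 9/14/1, 18/23/2, 27/32/3} {
      \fill[gray!20] (\lo,-0.2) rectangle (\hi,0.2);
      \node at ({(\lo+\hi)/2},0.5) {\scriptsize $B_{\i}$};
    }
    \draw[->, >=stealth] (0,0) -- (34,0);
    \foreach \pt in {0,1,2,9,13,19,23,27,32} {
      \node[circle, fill, inner sep=1.2pt] at (\pt,0) {};
      \node at (\pt,-0.45) {\scriptsize $\pt$};
    }
  \end{tikzpicture}
  \caption{The configuration $\gamma_c$ for a triangle coloured $0,1,2$. The
    window of each block is shaded.}
  \label{fig:triangle}
\end{figure}

\begin{exa}
  Let $G$ be the triangle whose edges $(s_i,t_i)$ are $(u,v)$, $(v,w)$ and
  $(u,w)$, in this order. Fig.~\ref{fig:triangle} shows $\gamma_c$ for
  $c(u) = 0$, $c(v) = 1$ and $c(w) = 2$. No two of its points have their
  distance in $(2,4)$. If we lower $c(w)$ to $1.5$, too close to $c(v)$, then
  $B_2$ becomes $\{19, 22.5\}$, which is a configuration of $Z$.
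\end{exa}

\begin{lem}\label{lem:pairs}
  Let $c : V \to [0,2]$. Some subset of $\gamma_c$ belongs to $Z$ iff
  $|c(s_i) - c(t_i)| < 1$ for some $1 \le i \le m$.
\end{lem}
\begin{proof}
  Points of different blocks are at distance at least $4$, and points of $B_0$
  are at distance at most $2$. So the only subsets that can belong to $Z$ are
  $B_1, \dots, B_m$. The two points of $B_i$ are at distance
  $3 + c(t_i) - c(s_i)$, which lies in $(2,4)$ iff $|c(s_i) - c(t_i)| < 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The zone $Z'_G$ and the constant $\mc$ can be computed from $G$ in polynomial
  time, even in unary. We show that $G$ is 3-colourable iff
  $Z \not\entails_{\mc} Z'_G$.

  Let $c : V \to \{0,1,2\}$ be a 3-colouring. By Lemma~\ref{lem:pairs}, no
  subset of $\gamma_c$ belongs to $Z$. The points of $\gamma_c$ are integers in
  $[0,\mc]$, so by~\eqref{eq:rigid} each subset of $\gamma_c$ is region
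  equivalent only to itself. Hence $\gamma_c$ is a witness of non-entailment.

  Conversely, let $\gamma_c$ be a witness, where $c : V \to [0,2]$. As
  $\regeq_{\mc}$ is reflexive, no subset of $\gamma_c$ belongs to $Z$. By
  Lemma~\ref{lem:pairs}, $|c(s_i) - c(t_i)| \ge 1$ for every $i$, and therefore
  $\lfloor c(s_i) \rfloor \neq \lfloor c(t_i) \rfloor$. Hence
  $u \mapsto \lfloor c(u) \rfloor$ is a 3-colouring of $G$.
\end{proof}

\begin{rem}
  The zones in the reduction of~\cite{BSV25} force a total order on their
  variables. Ours can be made to do the same. Delete the isolated vertices of
  $G$, and eliminate each $z_u$ by substitution, using one of the equalities in
  which it occurs. The result is a zone that implies
  $x_1 < y_1 < \dots < x_m < y_m$. Its configurations are the sets
  $B_1 \cup \dots \cup B_m$, and the proof applies unchanged. Distinct variables
  now take distinct values in both zones, so hardness does not rely on several
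  variables giving the same state.
\end{rem}

\subsection{Entailment for one-variable zones}\label{sec:one-variable}

The proof of Theorem~\ref{thm:main} is complete. We add an observation showing
that its left zone has as few variables as possible, unless
$\mathsf{P} = \NP$. The method is the usual propagation for constraints closed
under minimum or maximum~\cite{JC95}; see~\cite{Fis02} for difference
constraints over a finite set of values.

We use two standard facts. Firstly, whether a zone has a solution can be
decided in polynomial time~\cite{Dil89}. Secondly, the pointwise minimum $\mu$
of a finite non-empty set of solutions is a solution. This is clear for bounds
on a single variable. For an upper bound on $y - x$, choose a solution $\nu$ in
the set with $\nu(x) = \mu(x)$, and note that
$\mu(y) - \mu(x) \le \nu(y) - \nu(x)$. A lower bound on $y - x$ is an upper
bound on $x - y$.

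\begin{prop}\label{prop:one-variable}
  \etmt\ can be solved in polynomial time if the left zone $Z$ has one variable.
\end{prop}
\begin{proof}
  Let $q$ be the location of this variable. The solutions of $Z$ form an
  interval $I$, possibly empty, whose finite endpoints are integers. Put
  $J = I \cup (\mc,\infty)$ if $I$ contains a value above $\mc$, and $J = I$
  otherwise. Then $J$ is an interval, and $v' \in J$ iff
  $\{(q,v)\} \regeq_{\mc} \{(q,v')\}$ for some $v \in I$. If $J$ is empty or
  $\Inact \not\incl \Inact'$, every configuration of $(Z',\Inact')$ is a
  witness, and we only have to test whether $Z'$ has a solution. Otherwise,
  non-entailment holds iff $Z'$ has a \emph{good} solution, meaning one in which
  no variable of location $q$ takes a value in $J$.

  Write $z < J$ and $z > J$ for the bounds saying that $z$ lies below,
  respectively above, all of $J$. If $J$ is unbounded, we take the latter to be
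  the unsatisfiable bound $z < 0$. Start with $W := Z'$, and let $X$ be the set
  of its variables of location $q$. As long as there is a $z \in X$ such that
  $W \land (z < J)$ has no solution, remove $z$ from $X$ and add $z > J$ to $W$.
  This takes polynomial time, and every good solution of $Z'$ remains a solution
  of $W$ throughout.

  If the final $W$ has no solution, then $Z'$ has no good solution. Otherwise,
  take one solution of $W$, and one solution of $W \land (z < J)$ for each $z$
  still in $X$. Their pointwise minimum is a solution of $W$. It puts the
  variables still in $X$ below $J$, and the removed variables above $J$. So it
  is a good solution of $Z'$.
\end{proof}

\section{Conclusion}

We have reproved the $\NP$-hardness of zone non-entailment for 1-ATAs with a
reduction whose correctness comes down to computing distances between points on
a line. For the fixed left zone that we use, there are only quadratically many
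ways of matching its variables to those of the right zone. Thus the problem is
hard even when the matchings are easy to list, because a witness has to escape
all of them at once. In particular, bounding the number of variables of the
left zone alone does not give a polynomial-time check, unless
$\mathsf{P} = \NP$.

In our reduction, as in that of~\cite{BSV25}, the constant $\mc$ grows with the
input. We have not addressed the complexity of the check when both the left
zone and $\mc$ are fixed.

\end{document}
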